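\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Invariant Spinors of Irreducible Holonomy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

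\begin{abstract}
We study which irreducible subgroups $H\subset\SO(n)$ fix a non-zero spinor. This is Wang's problem for metric connections with torsion, and every such group is the holonomy group of a connection with skew-symmetric torsion. We prove that, outside finitely many series of tensor representations, $H$ fixes a spinor if and only if it lifts to $\Spin(n)$. In particular this holds whenever $n\geq C\dim H$, for a universal constant $C$. For $H=K$, $\U(1)K$ or $\Sp(1)K$ with $K$ simple, the only further obstruction, apart from finitely many groups, is that $H$ be the isotropy group of a symmetric space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric connection on a simply connected spin manifold has a parallel spinor exactly when its holonomy algebra annihilates a non-zero vector of the spin representation. For the Levi-Civita connection, Wang \cite{Wang} went through Berger's list and found that the irreducible holonomy groups with this property are $\SU(m)$, $\Sp(m)$, $\G_2$ and $\Spin(7)$. The same algebraic question governs homogeneous spin geometry, because the invariant spinors on $G/H$ are the vectors fixed by the isotropy group.

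Connections with torsion are the natural tool for non-integrable geometries \cite{FI,AF}, but here there is no Berger list to start from. For unrestricted torsion this goes back to Hano and Ozeki \cite{HO}, and we shall see that it remains true for skew-symmetric torsion. An analogue of Wang's theorem must therefore decide, for an arbitrary irreducible subgroup of $\SO(n)$, whether it fixes a spinor. Agricola, Hofmann and Lawn \cite{AHL} regarded such a classification as out of reach, and determined the invariant spinors of the nine homogeneous spheres. Full flag manifolds were treated by Artacho and Semmelmann \cite{AS}. If the torsion is parallel, the irreducible holonomy groups are known by work of Cleyton and Swann \cite{CS}. Structural results on spin modules of orthogonal representations are due to Parthasarathy \cite{Par} and Panyushev \cite{Pan}.

Let $H\subset\SO(n)$ be connected. We say that $H$ \emph{fixes a spinor} if its Lie algebra annihilates a non-zero spinor, and that $H$ \emph{lifts} if the inclusion lifts to a homomorphism $H\to\Spin(n)$. Two obstructions are classical. First, a group fixing a spinor lifts, since $-1\in\Spin(n)$ fixes no spinor. Second, the isotropy representation of an irreducible symmetric space of compact type, called an \emph{s-representation}, fixes no spinor: its Casimir operator acts on spinors as a non-zero scalar \cite{Par}. We show that there is very little else.

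\begin{theorem*}
There are constants $C$, $C_1$ such that the following holds for every connected irreducible subgroup $H\subset\SO(n)$, $n\geq2$.
\begin{enumerate}[(1)]
\item If $n\geq C\dim H$, then $H$ fixes a spinor if and only if it lifts.
\item If $H$ lifts but fixes no spinor, then it belongs to one of finitely many series. Namely, an irreducible summand of $\C^n$ has the form $U'\otimes U''$, where $\dim U''\leq C_1$ and $U'$ is a tensor representation of total degree at most two of at most two classical factors of $H$.
\item Let $H=K$, $\U(1)K$ or $\Sp(1)K$ with $K$ simple. With finitely many exceptions, $H$ fixes a spinor if and only if it lifts and is not an s-representation.
\item $H$ is the holonomy group of a metric connection with skew-symmetric torsion and a non-zero parallel spinor if and only if $H$ fixes a spinor.
\end{enumerate}
\end{theorem*}

In (3), the factors $\U(1)$ and $\Sp(1)$ act by complex and quaternionic scalars, so this class contains all nine groups acting transitively on spheres. The lifting condition is easy to test: it says that half the sum of the positive weights of $\R^n$ is a weight of the maximal torus of $H$. Table \ref{Tab:main} gives an overview.

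\begin{table}[h!]
\centering
\caption{Irreducible Subgroups of $\SO(n)$ and Invariant Spinors}
\begin{tabular}{|l||l|}\hline
$H$ & Fixes a spinor\\ \hline
contained in $\SU(n/2)$ & always\\
s-representation & never \cite{Par}\\
$n\geq C\dim H$ & if and only if $H$ lifts\\
outside the series in (2) & if and only if $H$ lifts\\
$K$, $\U(1)K$, $\Sp(1)K$, not an s-representation, $n$ large & if and only if $H$ lifts\\ \hline
\end{tabular}
\label{Tab:main}
\end{table}

The bound in (1) is optimal up to the value of $C$, because the adjoint representation of $\PSU(2k+1)$ lifts and fixes no spinor. The exceptions in (2) and (3) cannot be reduced to s-representations (Example \ref{exceptions}). We do not compute the constants, and we do not decide every member of the series in (2). The metrics constructed for (4) are not claimed to be complete.

The number of invariant spinors is the integral of the spin character over $H$. This character changes sign, and we prove that its absolute value is concentrated on a set where it is positive. For a fixed group, arguments of this kind are instances of Laplace's method, as in \cite{OR} for $\SO(3)$ and in \cite{Biane} for tensor powers. The difficulty is uniformity in $H$, since in high rank the character can change sign when a single eigenvalue moves. We handle this by an averaging argument modelled on the treatment of extreme eigenvalues of random matrices \cite{AGZ}. Part (2) then follows from a semigroup property, used in a similar way for Kronecker coefficients in \cite{PP}.

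Section 2 sets up the spin character and collects estimates on representations. Part (1) is proved in Section 3, and parts (2) and (3) in Section 4. Section 5 contains part (4) and an application to homogeneous spaces.

\section{Preliminaries}

The symbols $c>0$, $O(\cdot)$ and $\asymp$ refer to absolute constants, which may change from line to line. For an operator $A$ on a Hermitian space of dimension $d$, we write $\|A\|$ for the operator norm and $\|A\|_2=(\tr A^*A/d)^{1/2}$. Haar measures have mass one.

\subsection{The Spin Character}
Let $H\subset\SO(n)$ be connected and irreducible, hence compact, with Lie algebra $\h$. Let $\Sigma$ be the complex spinor module. If $H$ is semisimple and preserves a complex structure, then $H\subset\SU(n/2)$, so it lifts and fixes a spinor. Two types remain:
\begin{itemize}
\item[(R)] $U:=\C^n$ is irreducible and $H$ is semisimple. We put $\kappa=\frac12$.
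\item[(C)] The centre of $H$ is the group of unit scalars of $U:=\R^n\cong\C^{n/2}$. We put $\kappa=1$.
\end{itemize}
Let $m=\dim_\C U$. We have $U=U_1\otimes\dots\otimes U_s$, where $U_i$ is an irreducible module of dimension $m_i\geq2$ for a simply connected compact simple group $K_i$. We call the pairs $(K_i,U_i)$ the \emph{factors} of $H$. Note that $s\leq\log_2m$, and that a sum of some of the $m_i$ is at most their product. In type (R) every $U_i$ is self-dual.

For a unitary operator $h$ on $U$ with eigenvalues $e^{ix_1},\dots,e^{ix_m}$, define
\[
F(h):=\Big|\det\frac{1+h}{2}\Big|^{\kappa}=\prod_j|\cos(x_j/2)|^\kappa .
\]
From $\cos^2(x/2)=1-|e^{ix}-1|^2/4$ we obtain
\begin{equation}\label{Fbounds}
F(h)\leq e^{-m\|h-1\|_2^2/16},\qquad F(h)\geq e^{-m\|h-1\|^2/4}\quad\text{if }\|h-1\|\leq1.
\end{equation}

Suppose that $H$ lifts, and let $\chi$ be the character of $H$ on $\Sigma$. For $X\in\h$ one has $\chi(\exp X)=2^{\lfloor n/2\rfloor}\prod\cos(x/2)$, where $x$ runs over the rotation angles of $X$ on $\R^n$. Hence $|\chi|=2^{\lfloor n/2\rfloor}F$, and $\chi$ is positive on
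\[
H_0:=\{\exp X: X\in\h,\ \|X\|<\pi\}.
\]
It follows that
\begin{equation}\label{count}
\dim\Sigma^H=\int_H\chi\ \geq\ 2^{\lfloor n/2\rfloor}\Big(\int_{H_0}F-\int_{H\setminus H_0}F\Big).
\end{equation}

\subsection{Representations of Small Dimension}
To the Lie algebras $\mathfrak{su}(\ell)$, $\mathfrak{so}(2\ell)$, $\mathfrak{so}(2\ell+1)$, $\mathfrak{sp}(\ell)$ we attach the groups $\U(\ell)$, $\SO(2\ell)$, $\Or(2\ell+1)$, $\Sp(\ell)$. In each case the standard maximal torus consists of elements $t(\theta)$, $\theta\in\R^\ell$, and weights are vectors $\mu\in\R^\ell$.

\begin{lemma}\label{tensor}
Let $\ell\geq\ell_0$, an absolute constant. Let $W$ be a non-trivial irreducible module of one of these Lie algebras with $\dim W\leq\ell^{100}$. Then there is an integer $1\leq k\leq100$, the \emph{degree} of $W$, such that $W$ is a submodule of a tensor product of $k$ copies of the defining representation of the attached group or its dual. Call a weight \emph{generic} if it has $k$ non-zero coordinates, which are then equal to $\pm1$. Then:
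\begin{enumerate}[(i)]
\item The generic weights of $W$ form one non-empty Weyl group orbit, and $\dim W\asymp\ell^k$.
\item The non-generic weight spaces have total dimension $O(\ell^{k-1})$. Those with $\mu_1\neq0$ have total dimension $O(\ell^{k-2})$.
\item If $W$ is a self-dual $\mathfrak{su}(\ell)$-module, then the centre of $\U(\ell)$ acts trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $\ell$ we have $\binom{\ell}{101}>\ell^{100}$. Suppose a weight had no value shared by at least $\ell-100$ coordinates. Then its level sets could be divided into two groups of at least $101$ coordinates each, and permutations would give too many weights.

So the highest weight $\lambda$ has such a value. For $\mathfrak{su}(\ell)$ we normalize this value to be $0$. In the other cases it is $0$, since otherwise even sign changes would give at least $2^{\ell-101}$ weights. Thus $\lambda$ is integral with at most $100$ non-zero coordinates, and $W$ lies in a tensor product of $k:=\sum|\lambda_j|$ defining or dual representations.

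If $\mu$ is a weight with $|\mu_j|\geq2$ and $\mu_l=0$, then moving one unit from position $j$ to position $l$ gives another weight, by the root string property. This preserves $\sum|\mu_j|$ and adds one non-zero coordinate. No weight has exactly $101$ non-zero coordinates. Starting from $\lambda$, we therefore reach a generic weight, and $k\leq100$.

The remaining statements in (i) and (ii) follow by counting basis tensors in the ambient tensor product. In (iii), the normalized highest weights of $W$ and $W^*$ agree, so $\sum\lambda_j=0$.
\end{proof}

\subsection{Two Estimates on Compact Groups}
The first estimate is a standard covering argument, compare \cite{Szarek}.

\begin{lemma}\label{ball}
Let $\Gamma$ be a compact connected Lie group with a unitary representation with finite kernel. Assume that every element is $\exp X$ for some $X$ with $\|X\|\leq R$. Then $\{g:\|g-1\|\leq\delta\}$ has Haar measure at least $(1+2R/\delta)^{-\dim\Gamma}$.
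\end{lemma}
\begin{proof}
The ball of radius $R$ in the Lie algebra is covered by at most $(1+2R/\delta)^{\dim\Gamma}$ balls of radius $\delta$. Since $\|e^X-e^Y\|\leq\|X-Y\|$, the same number of translates of our set cover $\Gamma$.
\end{proof}

For the identity components of the groups in Lemma \ref{tensor}, in their defining representations, we may take $R=\pi$. For a factor $(K_i,U_i)$ we may take $R=2\pi m_i$. Indeed, every element of $K_i$ is conjugate to some $\exp X$ with $|\alpha(X)|\leq2\pi$ for all roots $\alpha$. Any two weights are joined by fewer than $m_i$ root steps, and the weights sum to zero.

The second estimate says that an element with almost maximal trace is close to the centre.

\begin{lemma}\label{scalar}
Let $K$ be compact, simple and simply connected of dimension $q$, and let $W$ be a non-trivial irreducible module. Let $h\in K$ and $b:=1-|\tr h|/\dim W$. If $b<1/(\pi^2q)$, then $h=z\exp X$ with $z$ central and $\|X\|=O(q^2\sqrt b)$.
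\end{lemma}
\begin{proof}
Give long roots the squared length $2$, and let $\lambda$ be the highest weight. We may assume that $h$ lies in the maximal torus. Write $h=z\exp X$ with $z$ central and $\alpha(X)\in[-\pi,\pi]$ for all simple roots $\alpha$. There is a unit scalar $\zeta$ with $\|h-\zeta\|_2^2=2b$. Hence $\|hgh^{-1}g^{-1}-1\|_2^2\leq8b$ for all $g\in K$.

Fix a simple root $\alpha$ and let $g$ run over the corresponding subgroup $\SU(2)$. The commutator stays in this subgroup. It equals $1$ for $g=1$, and it equals $\exp(\alpha(X)\alpha^\vee)$ when $g$ represents the reflection in $\alpha$. By connectedness it meets the conjugacy class of $\exp(y\alpha^\vee)$ for every $y\in[0,|\alpha(X)|]$.

Take $y=\min(|\alpha(X)|,1/|\lambda|)$. As $|\alpha^\vee|^2\leq6$, we have $|y\langle\mu,\alpha^\vee\rangle|<\pi$ for all weights $\mu$. The mean of $\langle\mu,\alpha^\vee\rangle^2$ over the weights, with multiplicity, is $|\alpha^\vee|^2\langle\lambda,\lambda+2\rho\rangle/q\geq2|\lambda|^2/q$. Therefore
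\[
8b\geq\|\exp(y\alpha^\vee)-1\|_2^2\geq\frac{4y^2}{\pi^2}\cdot\frac{2|\lambda|^2}{q}.
\]
Thus $y|\lambda|\leq\pi\sqrt{qb}<1$, and so $|\alpha(X)||\lambda|\leq\pi\sqrt{qb}$. If $r$ is the rank, the fundamental coweights have length $O(\sqrt r)$. Hence $\|X\|\leq|\lambda||X|=O(r^{3/2}\sqrt{qb})$.
\end{proof}

\section{The Stable Range}

This section proves part (1) of the main theorem, in the following quantitative form.

\begin{theorem}\label{stable}
For each $\eta>0$ there is a constant $C(\eta)$ with the following property. If $H\subset\SO(n)$ is irreducible of type \emph{(R)} or \emph{(C)}, $H$ lifts, and $n\geq C(\eta)\dim H$, then $\dim\Sigma^H\geq2^{n/2}e^{-\eta n}$.
\end{theorem}

Throughout the section $m/\dim H$, and hence $m$, is assumed to be sufficiently large.

\subsection{Large and Small Factors}
Call a factor \emph{large} if $K_i$ has rank greater than $m^{1/100}$, and \emph{small} otherwise. There are fewer than $100$ large factors. Each of them is classical and satisfies the hypotheses of Lemma \ref{tensor}. Let $G_i$ be its attached group, with parameter $\ell_i$. Since $\dim H\geq\ell_i^2-1$, the ratio $m/\ell_i^2$ is as large as we wish. In particular $m/\ell_i\geq\sqrt m$.

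Let $Z=\{\pm1\}$ in type (R) and $Z=\U(1)$ in type (C), acting by scalars. Put
\[
G':=\prod_{\text{large}}G_i,\qquad G'':=Z\times\prod_{\text{small}}K_i,\qquad\widehat G:=G'\times G''.
\]
These groups act on the corresponding tensor products $U'$, $U''$ and $U=U'\otimes U''$. An empty tensor product is $\C$. The centres of all $G_i$ and $K_i$ act through $Z$, by Lemma \ref{tensor}(iii) and self-duality in type (R). The image of $\widehat G$ is $H\cup(-H)$.

A simple group of rank $r$ has dimension at most $4r^2$, so $\dim G''\leq m^{1/40}$. Lemma \ref{ball}, applied to the identity component of $G''$ with $R=10m$, gives
\begin{equation}\label{smallball}
\operatorname{Haar}\{g\in G'':\|g-1\|\leq1/m\}\geq e^{1-m^{1/4}}.
\end{equation}

Let $\nu$ be the probability measure on $\widehat G$ with density proportional to $F$. We shall prove that
\begin{equation}\label{goal}
\nu\{h:\text{the image of }h\text{ lies in }H_0\}\geq\tfrac34 .
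\end{equation}

\begin{lemma}\label{mass}
Let $0<t\leq1$. If $m/\dim H$ is large enough in terms of $t$, then $\int_{\widehat G}F\geq e^{-t^2m/2}$.
\end{lemma}
\begin{proof}
Suppose that each large component of $h$ is within $t/(2\cdot10^4)$ of $1$ in the defining representation, and that the $G''$-component is within $1/m$ of $1$. Then $\|h-1\|\leq t$ on $U$. By Lemma \ref{ball} and \eqref{smallball}, these $h$ have measure at least $(ct)^{\dim H+100}e^{-m^{1/4}}$. Now apply \eqref{Fbounds}.
\end{proof}

Taking $t=\varepsilon/4$ and using \eqref{Fbounds} again, we get for each fixed $\varepsilon\in(0,1]$
\begin{equation}\label{HS}
\nu\{\|h-1\|_2>\varepsilon\}\leq e^{-\varepsilon^2m/32}.
\end{equation}
This controls most eigenvalues of $h$. To control all of them, we compare $F(h)$ with averages of $F$ over translates of $h$.

\subsection{Averaging over Rotations and Reflections}
For any probability measure $\gamma$ on $\widehat G$, invariance of Haar measure gives $\iint F(hg)\,d\gamma(g)\,dh=\int F$. Consequently
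\begin{equation}\label{markov}
\nu\Big\{h:\int F(hg)\,d\gamma(g)\geq MF(h)\Big\}\leq\frac1M\qquad(M>0).
\end{equation}

For a large factor, let $\Gamma_i\subset G_i$ be the set of conjugates of the elements $t(s,0,\dots,0)$, $s\in\R$. If $G_i=\Or(2\ell_i+1)$, let $\Gamma_i'$ be the set of reflections in hyperplanes.

\begin{lemma}\label{nikolskii}
Let $\Gamma$ be $\Gamma_i$ or $\Gamma_i'$, and let $\ell=\ell_i$. There are a probability measure $\gamma$ on $\Gamma$ and a number $L_i$ such that, for all $h\in\widehat G$,
\[
\max_{g\in\Gamma}F(hg)\leq L_i\int F(hg)\,d\gamma(g),\qquad\log L_i=O\big(\ell\log(m/\ell^2)\big).
\]
In particular $\log L_i$ is an arbitrarily small multiple of $m/\ell$ when $m/\dim H$ is large.
\end{lemma}
\begin{proof}
We parametrize $\Gamma$ as follows. In the unitary and symplectic cases $g=1+v(e^{is}-1)v^*$, with $v$ a unit vector. In the orthogonal cases $g$ is the rotation by $s$ in the plane of an orthonormal pair $(v,w)$, or $g=1-2vv^T$. So $g$ is a polynomial of degree at most $3$ on a subset $Y\subset\R^{4\ell+4}$ which is an orbit of a compact linear group. Let $\gamma$ be the image of the invariant probability measure on $Y$.

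On the tensor product of Lemma \ref{tensor}, $g-1$ has rank $O(\ell^{k-1})$. On $U$ it therefore has rank $O(m/\ell)$. Expand
\[
p:=\det(1+hg)=\det\big((1+h)+h(g-1)\big)
\]
in minors of $g-1$. The entries of $g$ on $U$ have degree at most $3k$ on $Y$, so $p$ is the restriction to $Y$ of a polynomial of degree $d=O(m/\ell)$.

The space of all such restrictions is invariant under a transitive group and has dimension at most $L_i:=\binom{d+4\ell+4}{4\ell+4}$. Its reproducing kernel is constant on the diagonal, with value equal to the dimension. This gives Nikolskii's inequality
\[
\max|p|^2\leq L_i\int|p|^2\leq L_i\max|p|^{2-\kappa}\int|p|^\kappa .
\]
Since $F(hg)=2^{-\kappa m}|p|^\kappa$, the lemma follows.
\end{proof}

\subsection{The Eigenvalues of a Large Factor}
Put $\delta_0=10^{-5}$. We call $h_i\in G_i$ \emph{controlled} if it is conjugate to $z\,t(\theta)\,r$ with $z$ central and $\max_j|\theta_j|\leq\delta_0$. Here $r=1$, or else $G_i=\Or(2\ell_i+1)$ and $r$ is the reflection reversing the line fixed by the torus.

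\begin{lemma}\label{outlier}
There are absolute constants $\varepsilon,c>0$ with the following property. If $\|h-1\|_2\leq\varepsilon$ and the component $h_i$ of $h$ in a large factor is not controlled, then
\[
\max_{g\in\Gamma_i}F(hg)\geq e^{cm/\ell_i}F(h).
\]
\end{lemma}
\begin{proof}
Write $\ell=\ell_i$ and let $k$ be the degree. The implied constants below do not depend on $\varepsilon$, and we may assume $1/\ell\leq\varepsilon^2$.

\emph{A normal form.} Normalized traces are multiplicative under tensor products. Hence $\|h_i-\zeta\|_2\leq\varepsilon$ on $U_i$ for some unit scalar $\zeta$. Up to conjugation, and up to a sign in $\Or(2\ell+1)$, we have $h_i=t(\theta)$. By Lemma \ref{tensor}, the numbers $e^{i\mu(\theta)}$ are within $O(\varepsilon)$ of a constant, in mean square over the generic weights $\mu$.

Choose a generic weight uniformly at random, and move one of its non-zero entries, chosen at random, to a random zero position. The result is again uniformly distributed. Therefore the mean of $|e^{i\theta_j}-e^{i\theta_l}|^2$ over $j\neq l$ is $O(\varepsilon^2)$. Unless $G_i=\U(\ell)$, we may also change the sign of the moved entry, and the same bound holds for $|e^{i\theta_j}-e^{-i\theta_l}|^2$.

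So the $e^{i\theta_j}$ are within $O(\varepsilon)$ of a unit scalar in mean square, and this scalar can be taken to be $\pm1$ unless $G_i=\U(\ell)$. Dividing by it and renaming the angles, we obtain
\[
h_i=z\,t(\theta)\,r,\qquad\theta_j\in[-\pi,\pi],\qquad\frac1\ell\sum_j\theta_j^2=O(\varepsilon^2),
\]
with $z$ and $r$ as above. The element $r$ acts trivially on generic weight spaces, so $\|t(\theta)r-1\|_2=O(\varepsilon)$ on $U_i$. Write $h=t(\theta)r\otimes h^\flat$, where $h^\flat$ comprises all other components and the scalar $z$. Then $\|h^\flat-1\|_2=O(\varepsilon)$.

\emph{Moving one angle.} As $h_i$ is not controlled, we may assume $|\theta_1|>\delta_0$. Let $h(s)$ be obtained from $h$ by replacing $\theta_1$ with $s$. Then $h(s)=hg$ for some $g\in\Gamma_i$.

The eigenvalues of $h(s)$ which depend on $s$ are $e^{i(\mu_1s+y)}$, where $\mu_1$ is an integer with $1\leq|\mu_1|\leq100$ and $y\in[-\pi,\pi]$. Let $S$ be the multiset of these pairs $(\mu_1,y)$. By Lemma \ref{tensor}, $|S|\asymp m/\ell$, and all but a fraction $O(1/\ell)$ of $S$ come from generic weights. For those, $|\mu_1|=1$, and modulo $2\pi$ the number $y$ is an angle of $h^\flat$ plus a signed sum of $k-1$ angles $\theta_j$ with equidistributed indices $j\neq1$. Hence the mean of $y^2$ over $S$ is $O(\varepsilon^2)$.

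Consider
\[
P(s):=\prod_{S}\cos\frac{\mu_1s+y}{2}.
\]
If $\varepsilon$ is small, at least half of the pairs have $|\mu_1|=1$ and $|y|\leq\delta_0/2$. For these, $\sin^2((\mu_1\theta_1+y)/2)\geq\delta_0^2/4\pi^2$. Thus
\[
|P(\theta_1)|\leq e^{-\delta_0^2|S|/160}.
\]

For a lower bound on $\max_\R|P|$ we evaluate at $s=i\sqrt\varepsilon$, using $|\cos(a+ib)|^2=\cos^2a+\sinh^2b$. Every factor has modulus at least $\sqrt\varepsilon/2$. The factors with $|y|\leq\sqrt\varepsilon$ have modulus at least $e^{-\sqrt\varepsilon}$, and the others form a fraction $O(\varepsilon)$ of $S$. Hence $|P(i\sqrt\varepsilon)|\geq e^{-O(\sqrt\varepsilon)|S|}$. On the other hand, $P$ is a trigonometric polynomial with frequencies at most $50|S|$. The maximum principle gives $|P(i\sqrt\varepsilon)|\leq e^{50\sqrt\varepsilon|S|}\max_\R|P|$.

Fix $\varepsilon$ so small that these estimates imply $\max_\R|P|\geq e^{-\delta_0^2|S|/320}$. Since $F(h(s))$ is a constant multiple of $|P(s)|^\kappa$, the lemma follows.
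\end{proof}

Combining \eqref{HS}, \eqref{markov} and Lemmas \ref{nikolskii} and \ref{outlier}, we conclude:
\begin{equation}\label{controlled}
\nu\{h:\text{some large component of $h$ is not controlled}\}=O(e^{-c\sqrt m}).
\end{equation}

\subsection{Reflections and Small Factors}
Suppose that all large components of $h$ are controlled. Moving the central elements into $Z$, we can write the action of $h$ on $U'\otimes U''$ as
\begin{equation}\label{normal}
h=e^{X'}r\otimes h'',\qquad r=\prod_{i\in J}r_i,\qquad h''\in G''.
\end{equation}
Here $J$ is a set of odd orthogonal factors, the $r_i$ are reflections commuting with $X'$, and $\|X'\|\leq10^4\delta_0=\frac1{10}$.

Let $ix$ run over the eigenvalues of $X'$ on $U'$, and put $\tau_x=\tan(x/2)$. We may arrange that
\[
\textstyle\sum_x\tau_x=0,\qquad\|X'\|\leq\frac15,\qquad\text{and hence }|\tau_x|\leq\frac18.
\]
In type (R) this holds already, because $U'$ is self-dual. In type (C) we add a suitable imaginary scalar of modulus at most $\frac1{10}$ to $X'$, and compensate in $Z$. In both cases $X'\otimes1\in\h$.

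Let $a$ be the fraction of eigenvalues of $r$ which equal $-1$, and let $b=\|h''-1\|_2^2/4$.

\begin{lemma}\label{last}
We have $F(h)\leq e^{-m(a+b)/11}F(e^{X'})$. If $J\neq\emptyset$, then $a\asymp1/\min_{i\in J}\ell_i$.
\end{lemma}
\begin{proof}
Let $a_i$ be the fraction of eigenvalues $-1$ of $r_i$ on $U_i$. The rank estimate in the proof of Lemma \ref{nikolskii} gives $a_i=O(1/\ell_i)$. Moreover $r_i$ is conjugate to a reflection which exchanges the generic weight spaces with $\mu_1=1$ and $\mu_1=-1$. So $a_i\asymp1/\ell_i$. Since $1-2a=\prod(1-2a_i)$, the second claim follows, and also $a\leq\frac14$.

For the first claim we use the identity
\[
\frac{\cos^2((x+y)/2)}{\cos^2(x/2)}=1-\tau_x\sin y-(1-\tau_x^2)\sin^2(y/2).
\]
Diagonalize $X'$ and $r$ simultaneously. The angles of $h$ are $x+y$ where $r=1$, and $x+y+\pi$ where $r=-1$, with $y$ running over the angles of $h''$. The mean of $\sin^2(y/2)$ is $b$. Take logarithms, apply $\log(1+u)\leq u$, and sum over all $m$ eigenvalues.

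Since $\sum\tau_x=0$, the terms containing $\sin y$ add up to
\[
2\sum_{x:\,r=-1}\tau_x\sum_y\sin y\leq\frac{am}{4}.
\]
The other terms add up to at most
\[
-\tfrac34m\big((1-a)b+a(1-b)\big)\leq-\tfrac34m\big(a+\tfrac b2\big).
\]
The total is at most $-\frac38m(a+b)$. Multiplying by $\kappa/2\geq\frac14$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
For each set $J$, let $\gamma_J$ be the product of Haar measure on $G''$ and the measures on $\Gamma_i'$, $i\in J$, from Lemma \ref{nikolskii}. Let $h$ be as in \eqref{normal}. Applying Lemma \ref{nikolskii} successively for $i\in J$, and using invariance of Haar measure on $G''$, we get
\[
\int F(hg)\,d\gamma_J(g)\geq\prod_{i\in J}L_i^{-1}\int_{G''}F(e^{X'}\otimes g'')\,dg''.
\]
If $\|g''-1\|\leq1/m$, then $F(e^{X'}\otimes g'')\geq e^{-1}F(e^{X'})$, because $\|X'\|\leq\frac15$. By \eqref{smallball} and Lemma \ref{last},
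\[
\int F(hg)\,d\gamma_J(g)\geq\exp\Big(\frac{m(a+b)}{11}-\sum_{i\in J}\log L_i-m^{1/4}\Big)F(h).
\]
The exponent is at least $c\sqrt m$ if $J\neq\emptyset$, by Lemmas \ref{nikolskii} and \ref{last} and the bound $m/\ell_i\geq\sqrt m$. The same is true if $J=\emptyset$ and $b\geq m^{-1/2}$. There are at most $2^{100}$ sets $J$. By \eqref{markov} and \eqref{controlled}, outside a set of $\nu$-measure $O(e^{-c\sqrt m})$ we therefore have
\[
h=e^{X'}\otimes h'',\qquad\|h''-1\|_2^2<4m^{-1/2}.
\]

For such $h$, the normalized trace of each small component has modulus at least $1-2m^{-1/2}$. Each small group has dimension at most $4m^{1/50}$, and there are at most $\log_2m$ of them. Lemma \ref{scalar} gives $h''=z\,e^{X''}$ with $z\in Z$ and $\|X''\|\leq m^{-1/5}$. It follows that $|z-1|=O(m^{-1/5})$.

In type (R) this forces $z=1$. In type (C) we have $z=e^{i\varphi}$ with $\varphi$ small, and $i\varphi\in\h$. In both cases $h$ acts as an element of $H_0$. This proves \eqref{goal}.

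The image of $\widehat G$ contains $H$ with index at most two. So \eqref{count} and \eqref{goal} give
\[
\dim\Sigma^H\geq2^{\lfloor n/2\rfloor-1}\int_{\widehat G}F,
\]
and Lemma \ref{mass} completes the proof.
\end{proof}

Together with the remarks at the start of Section 2.1, this proves part (1) of the main theorem. We fix a constant $C$ for which it holds.

\section{Beyond the Stable Range}

\subsection{Varying a Defining Representation}
The inequality $n\geq C\dim H$ fails when $H$ has a very large classical factor acting by its defining representation. We now show that such a factor can be replaced with one of bounded size. Consider groups $H_p=A_p\cdot B$, where $B$ is a fixed compact connected subgroup of $D$ and
\[
(A_p,D)=(\SO(p),\SO(q)),\qquad(\Sp(p),\Sp(q)),\qquad(\U(p),\SU(q)).
\]
They act on $\R^p\otimes\R^q$, $\HH^p\otimes_\HH\HH^q$ and $\C^p\otimes\C^q$ respectively. In the first and third cases, $A_p$ lifts only if $q$ is even.

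Assume that $q$ is even in those two cases, and let $p\geq3$. Then $A_p$ lifts, and skew Howe duality \cite{Howe} describes its invariants as a module for the Lie algebra of $D$:
\begin{equation}\label{howe}
\Sigma^{A_p}=V(p\omega_+)\oplus V(p\omega_-),\qquad V(p\omega_q),\qquad V(p\omega_{q/2}),
\end{equation}
respectively. Here $V(\lambda)$ has highest weight $\lambda$, the $\omega_j$ are fundamental weights, and $\omega_\pm$ are the half-spin weights.

\begin{lemma}\label{semigroup}
Let $P\geq3$. Suppose that the implication ``$H_p$ lifts $\Rightarrow$ $H_p$ fixes a spinor'' holds for $P\leq p\leq P+24$. Then it holds for all $p\geq(P+24)^2$.
\end{lemma}
\begin{proof}
We may assume that \eqref{howe} applies. For each of the one or two weights $\omega$ occurring there, let $S_\omega$ be the set of $p\geq1$ such that $V(p\omega)$ has a non-zero vector annihilated by the Lie algebra of $B$. By the Borel--Weil theorem, $\bigoplus_pV(p\omega)$ is an integral domain. Hence $S_\omega$ is closed under addition. The group $H_p$ fixes a spinor exactly when $p$ lies in some $S_\omega$.

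Next, whether $H_p$ lifts depends only on $p$ modulo $4$. To see this, let $\widetilde B$ be the connected subgroup of $\Spin(q)$, $\Sp(q)$ or $\SU(q)$ corresponding to $B$. Then $H_p$ lifts if and only if the kernel of $A_p\times\widetilde B\to H_p$ acts trivially on $\Sigma$. This kernel consists of the pairs $(z,\beta)$ such that $z$ is central in $A_p$ and $\beta$ acts as the scalar $z^{-1}$. The centre of $A_p$ depends only on the parity of $p$. Such a pair acts on $\Sigma$ by a sign, which can be read off on $V(p\omega)$. There it is $\epsilon^p$, where $\epsilon$ is the scalar by which $\beta$ acts on $V(\omega)$, and $\epsilon^4=1$.

Now let $p'\geq(P+24)^2$, and suppose that $H_{p'}$ lifts. Choose $p\in[P,P+7]$ congruent to $p'$ modulo $4$ and not divisible by $8$. The groups $H_p$, $H_{p+8}$ and $H_{p+16}$ lift, so two of these three indices lie in the same $S_\omega$. Their greatest common divisor is $\gcd(p,4)$, which divides $p'$, and their product is at most $p'$. Hence $p'\in S_\omega$.
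\end{proof}

\subsection{The Exceptional Series}
Call a factor $(K_i,U_i)$ \emph{standard} if Lemma \ref{tensor} applies to it with degree $1$, and \emph{quadratic} if it applies with degree $2$. By that lemma there is an absolute constant $c_0$ such that
\begin{equation}\label{dims}
\dim K_i\leq\begin{cases}c_0m_i&\text{for quadratic factors},\\ c_0m_i^{2/3}&\text{for factors which are neither standard nor quadratic}.\end{cases}
\end{equation}

\begin{theorem}\label{series}
There is a constant $C_1$ with the following property. If an irreducible group $H$ lifts but fixes no spinor, then $U=U'\otimes U''$ with $\dim U''\leq C_1$, where $U'$ is $\C$, a standard factor, a product of two standard factors, or a quadratic factor.
\end{theorem}
\begin{proof}
The group $H$ has type (R) or (C). A standard factor is $\SO(p)$, $\Sp(p)$ or $\SU(p)$, and the last occurs only in type (C), where it combines with the centre to $\U(p)$. So each standard factor exhibits $H$ as a member of a family $H_p$ of irreducible groups.

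Fix a large integer $P$, and put $Q=(P+24)^2$. Let $t$ be the number of standard factors with $p>Q$. Let $w$ be the product of the dimensions $m_i$ of all other factors.

Suppose first that $t\geq1$. Replace the $t$ large parameters with arbitrary integers in $[P,P+24]$. The resulting group $H^*$ acts on a space of dimension $n^*\geq P^tw$. By \eqref{dims},
\[
\dim H^*\leq1+3tQ+c_0w+\min\big(3Qw,\ 3Q^2\log_2w\big).
\]
If $P$ is large enough in terms of $C$ and $c_0$, it follows that $n^*\geq C\dim H^*$ in two situations: when $t\geq3$, and when $t\in\{1,2\}$ and $w$ exceeds a constant depending on $P$. In either situation, every such $H^*$ which lifts fixes a spinor. Applying Lemma \ref{semigroup} to the $t$ parameters one after another shows that $H$ fixes a spinor, a contradiction. So $t\leq2$ and $w$ is bounded, as claimed.

Now let $t=0$. Part (1) of the main theorem and \eqref{dims} give
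\[
m<C\dim H\leq C\Big(1+(3Q^2+c_0m^{2/3})\log_2m+c_0\sum_{\text{quadratic}}m_i\Big).
\]
Either $m$ is bounded, or the last sum is at least $m/(2Cc_0)$. In the second case let $m_1$ be its largest term. The sum is at most $m_1+m/m_1$, and also at most $m_1\log_2m$. For large $m$ the second bound makes $m_1$ large, and the first then shows that $m/m_1$ is bounded.
\end{proof}

There are only finitely many possibilities for the factors making up $U''$. Theorem \ref{series} therefore proves part (2) of the main theorem.

\subsection{Groups with One Simple Factor}
\begin{theorem}\label{simple}
Let $H=K$, $\U(1)K$ or $\Sp(1)K$ be irreducible in $\SO(n)$, with $K$ simple. If $n$ is sufficiently large, then $H$ fixes a spinor if and only if it lifts and is not an s-representation.
\end{theorem}
\begin{proof}
Both conditions are necessary. For the converse we may assume that $H$ has type (R) or (C). By part (1) and \eqref{dims}, we may also assume that $K$ is a standard or quadratic factor with large $\ell$.

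The modules in question are the defining representations, the modules $\Lambda^2\C^\ell$ and $S^2\C^\ell$ of $\SU(\ell)$, their duals, and the complexifications of
\begin{equation}\label{plist}
\mathfrak p=\mathfrak{su}(\ell),\quad\mathfrak{so}(N),\quad\mathfrak{sp}(\ell),\quad S^2_0\R^N,\quad\Lambda^2_0\C^{2\ell}.
\end{equation}
The last of these denotes the real form of that $\Sp(\ell)$-module. Each $\mathfrak p$ is an s-representation, of a symmetric space $N_{\mathfrak p}$ which is a compact Lie group, $\SU(N)/\SO(N)$ or $\SU(2\ell)/\Sp(\ell)$.

In type (R) we find only $\SO(N)$, $\Sp(1)\Sp(\ell)$ and the list \eqref{plist}. All of these are s-representations.

In type (C), $H=\U(1)K$ fixes a spinor exactly when $m$ is even and $K$ fixes a non-zero vector of $\Lambda^{m/2}U$. If $H$ lifts, then so does $\U(1)$, and $m$ is even. The defining representations of $\SU(\ell)$ and $\SO(N)$, as well as $\Lambda^2\C^\ell$ and $S^2\C^\ell$, give s-representations. The group $\U(1)\Sp(\ell)$ contains a loop whose determinant has winding number $\ell$. So it lifts only if $\ell$ is even, and then it fixes the $(\ell/2)$-th power of the symplectic form.

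It remains to treat $U=\mathfrak p^\C$ with $m$ even. Here $(\Lambda^{m/2}\mathfrak p)^K=H^{m/2}(N_{\mathfrak p},\R)$. By \cite{GHV}, this cohomology ring contains an exterior algebra on $g\geq\ell-1$ generators. Their degrees are odd, form an arithmetic progression with difference $d\in\{2,4\}$, and have sum $m-O(\ell)$.

Let $|u-g/2|\leq2$. The sums of $u$ distinct degrees fill one residue class modulo $d$ in an interval of length $\asymp\ell^2$, whose centre is $m/2+O(\ell)$. Four consecutive values of $u$ give all residue classes. So $m/2$ is such a sum when $\ell$ is large.
\end{proof}

For bounded $n$ there are only finitely many conjugacy classes of connected irreducible subgroups of $\SO(n)$. This proves part (3).

\begin{example}\label{exceptions}
The irreducible subgroup $\SO(3)\subset\SO(9)$ has spinor weights $\frac12(\pm1\pm2\pm3\pm4)$. They are integers, so the group lifts. The weights $0$ and $1$ both have multiplicity two, so no spinor is fixed. This group is not an s-representation.

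For an infinite series, let $H=\SO(p)\times\PSU(3)$ act on $\R^p\otimes\mathfrak{su}(3)$, with $p\geq3$. Both factors lift, and hence so does $H$. The two half-spin representations of $\Spin(8)$ restrict to the adjoint representation of $\PSU(3)$. By \eqref{howe}, $\Sigma^H$ consists of two copies of the space of invariant harmonic polynomials of degree $p$ on $\mathfrak{su}(3)$. The ring of invariants is freely generated in degrees $2$ and $3$. Therefore $H$ fixes a spinor if and only if $3\mid p$.
\end{example}

\section{Connections with Torsion and Homogeneous Spaces}

\subsection{Skew-Symmetric Torsion}
Part (4) of the main theorem follows from the next result and the holonomy principle. The construction is a form of the non-abelian T-dual of flat space \cite{dlOQ}. The use of T-duality to study holonomy with torsion was suggested in \cite{Kim}.

\begin{theorem}\label{realization}
Every compact connected subgroup $H\subset\SO(n)$ is the holonomy group of a metric connection with skew-symmetric torsion on an open $n$-ball.
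\end{theorem}
\begin{proof}
Fix an invariant inner product on $\h$. Define $\sigma\colon\Lambda^2\R^n\to\h$ by $\langle\sigma(X,Y),A\rangle=\langle AX,Y\rangle$. This map is surjective. Let $\mathcal P\subset\R^n\times\h$ be the open set of points $(x,y)$ at which $H$ acts freely. It is non-empty: take $y$ regular, and $x$ with trivial stabilizer in the maximal torus centralizing $y$. With the right action $p\cdot h=h^{-1}p$, the set $\mathcal P$ is a principal bundle over an $n$-manifold $M$.

Consider the $\h$-valued forms $\eta^\pm=dy\pm\frac12\sigma(x,dx)$. On the fundamental vector field of $A\in\h$ they take the values
\[
Q_\pm A:=[y,A]\mp\tfrac12\sigma(x,Ax).
\]
The transpose of $Q_-$ is $-Q_+$. If $Q_\pm A=0$, then pairing with $A$ gives $Ax=0$, so $[y,A]=0$ and $A=0$. Thus $\omega^\pm:=Q_\pm^{-1}\eta^\pm$ are connection forms. On horizontal vectors with $dx$-components $X$ and $Y$, their curvatures are
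\[
\Omega^\pm(X,Y)=\pm Q_\pm^{-1}\sigma(X,Y).
\]

The form $e:=dx+\omega^-x$ is horizontal and equivariant, and equals $dx$ on $\ker\omega^-$. It identifies $\mathcal P$ with an $H$-structure on $M$. So it defines a Riemannian metric, for which $\omega^+$ is a metric connection. The torsion of this connection is
\[
T=de+\omega^+\wedge e=\Omega^-x+(\omega^+-\omega^-)\wedge e .
\]
On the $\omega^-$-horizontal vector with $dx=X$, the form $\omega^+$ takes the value $\vartheta(X):=Q_+^{-1}\sigma(x,X)$. Furthermore
\[
\langle\Omega^-(X,Y)x,Z\rangle=-\langle Q_-^{-1}\sigma(X,Y),\sigma(x,Z)\rangle=\langle\sigma(X,Y),\vartheta(Z)\rangle=\langle\vartheta(Z)X,Y\rangle .
\]
Hence
\[
\langle T(X,Y),Z\rangle=\langle\vartheta(X)Y,Z\rangle+\langle\vartheta(Y)Z,X\rangle+\langle\vartheta(Z)X,Y\rangle,
\]
which is a $3$-form. The values of $\Omega^+$ span $\h$ at every point. By the Ambrose--Singer theorem, the holonomy group over any ball in $M$ is $H$.
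\end{proof}

\subsection{Isotropy Irreducible Spaces}
Let $G$ act effectively on an oriented homogeneous space $G/H$ with $H$ compact and connected. A $G$-invariant spin structure exists exactly when the isotropy representation lifts \cite{DKL}. The invariant spinors are then the elements of $\Sigma^H$, and they are parallel for the Ambrose--Singer connection; see \cite{AHL}. Part (1) of the main theorem gives:

\begin{corollary}
Let $G/H$ have irreducible isotropy representation, and let $\dim G/H\geq C\dim H$. Then $G/H$ carries a non-zero invariant spinor if and only if it has a $G$-invariant spin structure.
\end{corollary}

\begin{remark}
In Wolf's list of non-symmetric isotropy irreducible spaces \cite{Wolf}, every infinite series with $H$ simple has $\dim G/H\asymp(\dim H)^2$. The corollary therefore applies to all but finitely many such spaces with simple isotropy group. It also applies to $\SU(pq)/\SU(p)\SU(q)$ when $p$ and $q$ are both large. By \cite{CS}, the non-symmetric isotropy irreducible spaces are the main source of connections with non-zero parallel torsion and irreducible holonomy.
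\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} I. Agricola and Th. Friedrich, \emph{On the holonomy of connections with skew-symmetric torsion}, Math. Ann. 328 (2004), 711--748.

\bibitem{AHL} I. Agricola, J. Hofmann and M.-A. Lawn, \emph{Invariant spinors on homogeneous spheres}, Differential Geom. Appl. 89 (2023), 102014.

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{AS} D. Artacho and U. Semmelmann, \emph{Invariant spinors on flag manifolds}, Internat. J. Math. 36 (2025), 2550012.

\bibitem{Biane} Ph. Biane, \emph{Estimation asymptotique des multiplicit\'es dans les puissances tensorielles d'un $\mathfrak g$-module}, C. R. Acad. Sci. Paris S\'er. I 316 (1993), 849--852.

\bibitem{CS} R. Cleyton and A. Swann, \emph{Einstein metrics via intrinsic or parallel torsion}, Math. Z. 247 (2004), 513--528.

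\bibitem{DKL} J. Daura Serrano, M. Kohn and M.-A. Lawn, \emph{$G$-invariant spin structures on spheres}, Ann. Global Anal. Geom. 62 (2022).

\bibitem{dlOQ} X. de la Ossa and F. Quevedo, \emph{Duality symmetries from non-abelian isometries in string theory}, Nuclear Phys. B 403 (1993), 377--394.

\bibitem{FI} Th. Friedrich and S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.

\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, \emph{Connections, Curvature, and Cohomology, Vol.~III}, Academic Press, 1976.

\bibitem{HO} J. Hano and H. Ozeki, \emph{On the holonomy groups of linear connections}, Nagoya Math. J. 10 (1956), 97--100.

\bibitem{Howe} R. Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995), 1--182.

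\bibitem{Kim} B. Kim, \emph{Super W-symmetries, covariantly constant forms and duality transformations}, arXiv:hep-th/9406150.

\bibitem{OR} A. M. Odlyzko and L. B. Richmond, \emph{On the unimodality of some partition polynomials}, European J. Combin. 3 (1982), 69--84.

\bibitem{PP} I. Pak and G. Panova, \emph{Strict unimodality of $q$-binomial coefficients}, C. R. Math. Acad. Sci. Paris 351 (2013), 415--418.

\bibitem{Pan} D. I. Panyushev, \emph{The exterior algebra and ``spin'' of an orthogonal $\mathfrak g$-module}, Transform. Groups 6 (2001), 371--396.

\bibitem{Par} R. Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. 96 (1972), 1--30.

\bibitem{Szarek} S. J. Szarek, \emph{Metric entropy of homogeneous spaces}, Banach Center Publ. 43 (1998), 395--410.

\bibitem{Wang} M. Y. Wang, \emph{Parallel spinors and parallel forms}, Ann. Global Anal. Geom. 7 (1989), 59--68.

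\bibitem{Wolf} J. A. Wolf, \emph{The geometry and structure of isotropy irreducible homogeneous spaces}, Acta Math. 120 (1968), 59--148; correction, Acta Math. 152 (1984), 141--142.

\end{thebibliography}

\end{document}
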